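\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\D{\mathbf{D}}
\def\Dn{\mathbf{D}_n}
\def\Id{\mathrm{Id}}
\def\Diag{\mathrm{Diag}}
\def\Ap{\mathbb{A}_{\mathrm{prong}}}
\def\vf{v_{\mathrm{fix}}}
\def\wT{\widetilde{T}}

\begin{document}
\title{A short proof of the folding formula for the Teichm\"uller polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanneau and Valdez expressed the Teichm\"uller polynomial of a pseudo-Anosov braid as the characteristic polynomial of a product of folding matrices and diagonal matrices. We give a short proof of their formula that needs no classification of foldings. We also determine exactly for which primitive loops of the folding automaton the formula holds.
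\end{abstract}
\maketitle

\section{Introduction}

Let $\psi$ be a pseudo-Anosov homeomorphism of the $n$-punctured disc $\Dn$. The fibration of its mapping torus lies in the cone over a fibered face $F$ of the Thurston norm ball. McMullen~\cite{Mc} attached to $F$ a Laurent polynomial $\Theta_F$, the \emph{Teichm\"uller polynomial}, which determines the stretch factors of all the monodromies in that cone. He also showed how to obtain $\Theta_F$ from the action of $\psi$ on the lift of an invariant train track to an infinite abelian covering.

Lanneau and Valdez~\cite{LV} removed the covering from the computation. They describe $\psi$ by a loop in the folding automaton of Ko, Los and Song~\cite{KLS}, and decorate each arrow of the automaton with a permutation and a vector. Our purpose is to give a short proof of their main result.

\begin{theorem}[Lanneau--Valdez]\label{thm:intro}
Let the pseudo-Anosov class $[\psi]\in\mathrm{Mod}(\Dn)$ be given by a loop
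\[
\tau_1\xrightarrow{T_1}\tau_2\xrightarrow{T_2}\cdots\xrightarrow{T_k}\tau_{k+1}\xrightarrow{R}\tau_1
\]
in the folding automaton, where $R$ is a relabeling and $\tau_1$ is suited to the expanding foliation of $\psi$. Then
\[
\Theta_F(t,u)=\det\bigl(u\cdot\Id-M(T_1)D_1\cdots M(T_k)D_k\,M(R)\bigr).
\]
Here $M(\cdot)$ is the incidence matrix on real edges, and the $D_i$ are diagonal matrices read from the decorations.
\end{theorem}

The matrices $D_i$ are written out in Theorem~\ref{thm:main}. That $\tau_1$ is suited to the foliation is the standing assumption of \cite[\S3.5]{LV}. It is not repeated in \cite[Theorem~5.4]{LV}, which asks only that the matrix on real edges be primitive. Our proof does not use primitivity. On the other hand, we show that primitive loops with $\tau_1$ not suited exist, and that the formula fails for all of them. So Theorem~\ref{thm:intro} covers every case in which the statement printed in~\cite{LV} is true.

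The proof in~\cite{LV} relies on the explicit form of the standardizing braids. It sorts the foldings into nine basic types and their mirror images, subdivides these, and draws the lifted tracks in two representative cases. We replace all of this by one observation: \emph{removing the folded edge leaves two connected pieces, and the lifted map shifts each piece by a single deck transformation}. The diagonal matrix lists these two shifts. We also prove the cancellation between infinitesimal edges and switches, which is asserted in~\cite{LV}. The only theorem used is McMullen's determinant formula, which is the starting point of~\cite{LV} as well.

The decorations, and the normalization of lifts at a switch, are due to Lanneau and Valdez; matrices of the same kind for $3$-braids appear in \cite[\S11]{Mc}. The block triangular form of the incidence matrix comes from Bestvina and Handel~\cite{BH}. Letting the covering vary along a braid is the usual device for colored Burau--Gassner matrices, see {\em e.g.}~\cite{Co}. Later algorithms for $\Theta_F$ start from other data: odd-block matrices~\cite{BWKJ}, alternating links~\cite{BL}, veering triangulations~\cite{LMT,Pa} and ordered block permutations~\cite{Ra}. We know of no other proof of Theorem~\ref{thm:intro}. Our references to~\cite{LV}, and the comparison above, concern its arXiv version.

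\subsection*{Reader's guide}
Sections~\ref{sec:tt} and~\ref{sec:automaton} contain the definitions and the statement of McMullen's formula. The whole proof is in Section~\ref{sec:main}. Section~\ref{sec:suited}, which the proof does not use, explains why the track has to be suited and gives an example in $B_4$.

\section{Teichm\"uller polynomial and train tracks}\label{sec:tt}

\subsection{The setting}
Let $n\geq3$. We place the punctures of $\Dn$ on the real axis and name their positions, from left to right, by the letters of $\Ap=\{A,B,C,\dots\}$. The \emph{cut} $\iota_X$ is the vertical segment going down from $X$ to the boundary. The complement $U$ of the cuts is simply connected. All homeomorphisms preserve the orientation.

Let $H$ be a free abelian group, written multiplicatively. A map $c:\Ap\to H$ defines an $H$-covering $\D(c)\to\Dn$, in which a small counterclockwise loop around $X$ has monodromy $c(X)$. It is made of copies of $U$ indexed by $H$, the \emph{sheets}. A path that crosses $\iota_X$ counterclockwise passes from the sheet $h$ to the sheet $c(X)h$. We identify a subset of $U$ with its copy in the sheet $1$.

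Suppose that a homeomorphism $g$ moves each puncture $X$ to the position $\pi(X)$. Then it takes the small loop around $X$ to the one around $\pi(X)$. These loops generate $H_1(\Dn,\Z)$, so $g$ has an $H$-equivariant lift
\begin{equation}\label{eq:lift}
\widetilde g:\D(c)\longrightarrow\D(c\circ\pi^{-1}).
\end{equation}
We are free to multiply this lift by any element of $H$.

Given a pseudo-Anosov $\psi$, we take for $H$ the free abelian group on the cycles of the permutation that $\psi$ induces on the punctures. Let $t(X)\in H$ be the cycle containing $X$. Then $H$ is dual to the $\psi$-invariant cohomology of $\Dn$, and $\D(t)$ is the covering used by McMullen. A lift $\widetilde\psi:\D(t)\to\D(t)$ splits the first homology of the mapping torus as $H\oplus\Z u$, with $u$ corresponding to $\widetilde\psi$. In particular the first Betti number is at least $2$. The polynomial $\Theta_F$ is an element of $\Z[H][u^{\pm1}]$, defined up to a unit. Another choice of lift replaces $u$ by $hu$ for some $h\in H$.

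\subsection{The determinant formula}
Let $\F$ be the expanding foliation of $\psi$. A train track $\tau$ is \emph{suited} to $\F$ if $\F$ is given by positive weights on $\tau$, and no leaf in the resulting foliated neighborhood of $\tau$ joins two cusps. The complement of such a track consists of peripheral annuli and one disc for each interior singularity of $\F$.

A map $T:\tau\to\tau'$ \emph{represents} a homeomorphism $g$ if it is homotopic to $g|_\tau$, sends switches to switches, and sends smooth paths to smooth paths. Lifting the homotopy, we get from each $\widetilde g$ an equivariant map $\wT$ between the preimages of the tracks.

Let $T:\tau\to\tau$ represent $\psi$. The unoriented edges and the switches of the preimage of $\tau$ in $\D(t)$ span two free $\Z[H]$-modules. Let $P_E$ and $P_V$ be the matrices of $\wT$ on these modules. Our matrices act on row vectors, so the row $e$ of $P_E$ counts the edges of the path $\wT(e)$. At each switch we call one of the two sides positive. An entry of $P_V$ gets a minus sign when $T$ takes a positive side to a negative one.

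\begin{theorem}[{\cite[Theorem~3.6]{Mc}}]\label{thm:Mc}
If $\tau$ is suited to $\F$, then
\[
\Theta_F(t,u)=\frac{\det(u\cdot\Id-P_E)}{\det(u\cdot\Id-P_V)}.
\]
\end{theorem}

The need for signs in $P_V$ was pointed out in \cite[\S7]{LMT}. For the tracks of the automaton they will all be positive.

\section{The decorated folding automaton}\label{sec:automaton}

We recall the objects of \cite[\S\S4--5]{LV}; see also~\cite{KLS} and \cite[\S2]{HS}.

\subsection{Standard train tracks}
The vertices of the automaton are \emph{standard} train tracks with labeled edges. Such a track $\tau$ is connected and has the following shape.
\begin{enumerate}
\item It contains disjoint \emph{infinitesimal polygons}: a monogon around each puncture, and possibly some unpunctured polygons with at least three sides. Their sides are the \emph{infinitesimal edges}, and the other edges are \emph{real}. The monogon around $X$ is the \emph{prong edge} $X$.
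\item Every switch is a corner of one of these polygons. It has two infinitesimal half-edges on one side, and only real half-edges on the other.
\item Outside these polygons there is a single complementary region, a collar of the boundary.
\item The cut $\iota_X$ crosses the prong edge $X$ once, away from its switch, and meets nothing else in $\tau$.
\end{enumerate}
By (3), collapsing the polygons gives a connected plane graph with one face, that is, a tree. Hence removing the interior of a real edge $f$ leaves a graph $\tau\setminus f$ with exactly two components.

\subsection{Arrows}
An arrow is a map $T:\tau\to\tau'$ that represents a homeomorphism $g$. We write $\pi$ for the permutation of the punctures induced by $g$. There are two kinds of arrows.

In a \emph{folding}, two real edges $f$ and $f'$ leave the same switch and form a cusp. One folds $f$ over $f'$, and then over the infinitesimal edge $s$ that follows $f'$ on the side of the cusp. Then one applies a homeomorphism $g$ that makes the track standard. Real edges keep their labels, so
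\begin{equation}\label{eq:fold}
T(f)=f'\cdot T(s)\cdot f,\qquad T(a)=a\quad\text{for every real edge }a\neq f.
\end{equation}
The folded edge meets a cut exactly when $s$ is a prong edge. In that case the folding is called \emph{non-standard}.

In an arrow of the second kind, $g(\tau)=\tau'$ and $T(a)=a$ for every real edge $a$.

In both cases $T$ maps the polygons of $\tau$ onto those of $\tau'$, side by side and preserving their counterclockwise orientations. It sends the prong edge $X$ to the prong edge $\pi(X)$. We will need nothing else about $g$.

We write $M(T)_{a,b}$ for the number of times the real edge $b$ occurs in the image of the real edge $a$. For a lift $\wT$ we define $M(\wT)$ in the same way, with entries in $\Z[H]$, using the real edges in the sheet $1$ as a basis.

\subsection{Decorations}
Each arrow is decorated with $\pi$ and with a vector $v$ indexed by the real edges. The following is \cite[Definition~5.1]{LV}, with the sign of the exponent spelled out.

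\begin{definition}\label{def:v}
Consider a non-standard folding, with $s$ the prong edge $X$. Choose a switch $\vf$ of $\tau$, and let $N(T)$ be the component of $\tau\setminus f$ that does not contain it. Orient $f$ towards $N(T)$. Put $\epsilon=1$ if $T(f)$ then runs counterclockwise along the prong edge $T(s)$, and $\epsilon=-1$ otherwise. Set
\[
v_a=\begin{cases}
X^{\epsilon}&\text{if } a\subset N(T),\ \text{ or if } a=f \text{ and } f'\not\subset N(T),\\
1&\text{otherwise.}
\end{cases}
\]
For any other folding $v=(1,\dots,1)$. For an arrow of the second kind $v$ is a constant vector $(Y^{\pm1},\dots,Y^{\pm1})$, with $Y\in\Ap$.
\end{definition}

In~\cite{LV} the switch $\vf$ and the letter $Y$ are chosen according to $g$. Our proof works for any choice. Maps defined on $\Ap$ are applied to $v$ entry by entry, with $1\mapsto1$ and respecting inverses.

\begin{example}
In $\D_3$ let the real edge $a$ join the monogons $A$ and $B$, and let $b$ join $B$ and $C$. Fold $a$ over $b$, with $\vf$ on $A$. Then $X=C$, $\epsilon=1$ and $N(T)$ contains $b$. So $v=(1,C)$, as in \cite[Example~5.3]{LV}.
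\end{example}

\section{Computing the Teichm\"uller polynomial}\label{sec:main}

\subsection{Main result}
Consider a loop
\begin{equation}\label{eq:loop}
\tau_1\xrightarrow{T_1}\tau_2\xrightarrow{T_2}\cdots\xrightarrow{T_k}\tau_{k+1}\xrightarrow{R}\tau_1 .
\end{equation}
Here $\tau_{k+1}$ and $\tau_1$ are the same embedded track, and $R$ only renames its edges. The arrow $T_i$ represents $g_i$ and has decoration $(\pi_i,v_i)$. The map $T=R\circ T_k\circ\dots\circ T_1$ represents $\psi=g_k\circ\dots\circ g_1$.

Let $\eta_i(X)$ be the initial position of the puncture that is in position $X$ just before the $i$-th arrow:
\[
\eta_1=\Id,\qquad \eta_{i+1}=\eta_i\circ\pi_i^{-1}.
\]
In~\cite{LV} this recursion is written $\eta_{i+1}=\pi_i\circ\eta_i$. There $\eta_i$ is the word $(\eta_i(A),\eta_i(B),\dots)$, and $\pi_i$ permutes its places; see \cite[\S7.2]{LV}.

\begin{theorem}\label{thm:main}
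Suppose that $\psi$ is pseudo-Anosov and that $\tau_1$ is suited to its expanding foliation. Put
\[
D_i=\Diag\bigl(t(\eta_i(v_i))\bigr),\qquad M=M(T_1)D_1\cdots M(T_k)D_k\,M(R).
\]
Then, with $u$ corresponding to an appropriate lift of $\psi$,
\begin{equation}\label{eq:main}
\Theta_F(t,u)=\det(u\cdot\Id-M).
\end{equation}
\end{theorem}

\subsection{The proof}
We first lift a single arrow. The homeomorphism $g$ may exchange punctures from different cycles of $\psi$, so it need not lift to a self-map of $\D(t)$. This is why we allow an arbitrary $c$.

\begin{lemma}\label{lem:arrow}
Let $T:\tau\to\tau'$ be an arrow with decoration $(\pi,v)$, and let $c:\Ap\to H$. The lift~\eqref{eq:lift} can be chosen so that $M(\wT)=M(T)\,\Diag(c(v))$.
\end{lemma}

\begin{proof}
Define the \emph{level} $\ell(z)\in H$ of a switch $z$ of $\tau$ by $\wT(z)=\ell(z)\,T(z)$. Let $e$ be an edge joining two distinct switches $z$ and $z'$. It is not a prong edge, so it lies in $U$. Hence $\wT(e)$ is a lift of $T(e)$ that runs from the sheet $\ell(z)$ to the sheet $\ell(z')$. Unless $e$ is the edge $f$ of a non-standard folding, $T(e)$ misses the cuts, and so $\ell(z)=\ell(z')$.

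If the arrow is not a non-standard folding, it follows that $\ell$ is constant. We choose $\widetilde g$ so that this constant is the common entry of $c(v)$.

If it is a non-standard folding, $\ell$ is constant on each of the two components of $\tau\setminus f$. We choose $\widetilde g$ so that $\ell(\vf)=1$. As we follow $f$ towards $N(T)$, its image crosses only the cut $\iota_{\pi(X)}$, once and with sign $\epsilon$. The level on $N(T)$ is therefore $(c\circ\pi^{-1})(\pi(X))^{\epsilon}=c(X)^{\epsilon}$.

For a real edge $a\neq f$, let $d_a$ be the level of its endpoints. Let $d_f$ be the level of the endpoint of $f$ away from the cusp. In a non-standard folding this endpoint lies in $N(T)$ exactly when $f'$ does not. Comparing with Definition~\ref{def:v}, we see that $d=c(v)$ in all cases.

Finally, $\wT(a)=d_a\,a$ for $a\neq f$. The path $\wT(f)$ starts in the sheet $d_{f'}$, because $f$ and $f'$ start at the same switch, and it ends in the sheet $d_f$. By~\eqref{eq:fold} its real edges are $d_{f'}f'$ and $d_f\,f$. Thus each real edge $b$ occurs only with the coefficient $d_b$, which says that $M(\wT)=M(T)\,\Diag(d)$.
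\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c_i=t\circ\eta_i$, so that $c_1=t$ and $c_{i+1}=c_i\circ\pi_i^{-1}$. The permutation $\eta_{k+1}$ is the inverse of the one induced by $\psi$, and $t$ is constant on its cycles. Hence $c_{k+1}=t$. Lemma~\ref{lem:arrow} gives lifts
\[
\D(t)=\D(c_1)\xrightarrow{\widetilde g_1}\D(c_2)\xrightarrow{\widetilde g_2}\cdots\xrightarrow{\widetilde g_k}\D(c_{k+1})=\D(t)
\]
with $M(\wT_i)=M(T_i)D_i$. Their composition is a lift $\widetilde\psi$ of $\psi$. Let $\wT$ be the corresponding lift of $T$. The maps $\wT_i$ are equivariant and send infinitesimal edges to infinitesimal edges, so their matrices on real edges multiply. The relabeling moves no point. Therefore $M(\wT)=M$.

It remains to compute the quotient in Theorem~\ref{thm:Mc}. Orient each infinitesimal edge counterclockwise around its polygon. Every switch is the initial point of exactly one such edge, and the same holds in $\D(t)$. This bijection between lifted infinitesimal edges and lifted switches commutes with $H$. It also commutes with $\wT$, which preserves the orientations. Call the real side of each switch positive. Then $T$ preserves positive sides, and no sign appears in $P_V$. So, in bases matched by the bijection, $\wT$ acts on the infinitesimal edges by the matrix $P_V$. Listing the real edges first, we get
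\begin{equation}\label{eq:block}
P_E=\begin{pmatrix}M&*\\0&P_V\end{pmatrix}.
\end{equation}
Hence $\det(u\cdot\Id-P_E)=\det(u\cdot\Id-M)\det(u\cdot\Id-P_V)$, and Theorem~\ref{thm:Mc} gives~\eqref{eq:main}.
\end{proof}

\begin{remark}
As in~\cite{LV}, we have put a monogon around each puncture. The proof also handles punctured polygons with several sides, if we call prong edge the side that meets the cut. For each arrow choose a switch $\vf$. Join it to an endpoint of the real edge $a$ by a path without prong edges, using the endpoint away from the cusp when $a=f$. Put $v_a=\prod_X X^{m_X}$, where $m_X$ is the signed number of times the image of this path crosses $\iota_{\pi(X)}$. If $\ell(\vf)=1$, then $c(v_a)$ is the level $d_a$. The last paragraph of the proof of Lemma~\ref{lem:arrow} and the proof of Theorem~\ref{thm:main} then apply unchanged.
\end{remark}

\section{Suited train tracks and an example in $B_4$}\label{sec:suited}

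\subsection{The hypothesis is necessary}
The \emph{breadth} of a nonzero Laurent polynomial in $u$ is the difference between its largest and smallest exponents. It does not change if we multiply by a unit or replace $u$ by $hu$.

\begin{proposition}\label{prop:suited}
Suppose that the loop~\eqref{eq:loop} defines a pseudo-Anosov $\psi$, and that the matrix $M(T)$ on real edges is primitive. Then~\eqref{eq:main} holds if and only if $\tau_1$ is suited to the expanding foliation $\F$.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $r$ be the number of real edges and $m$ the number of interior singularities of $\F$. Since $\det M$ is a unit, $\det(u\cdot\Id-M)$ has breadth $r$. We show that $\Theta_F$ has breadth at most $n-1+m$, and that $r>n-1+m$ when $\tau_1$ is not suited.

On any train track, let $\partial$ send an edge to the sum of its two end switches, each with the sign of the side on which the edge arrives. The interior switches of a smooth path cancel in this sum. So $P_E\,\partial=\partial P_V$ for an invariant track, both in $\Dn$ and in $\D(t)$.

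By \cite[Theorem~4.1]{PP} there is a $\psi$-invariant track $\sigma$ suited to $\F$. Like every suited track, it has $-\chi(\sigma)=n-1+m$. On its preimage in $\D(t)$, the map $\partial$ is onto over the fraction field of $\Z[H]$. Indeed, each edge identifies its two ends in the cokernel, up to sign. A closed path going once around the puncture $X$ then gives $z=\pm t(X)z$, so $z=0$, for every switch $z$. The quotient in Theorem~\ref{thm:Mc} is therefore the characteristic polynomial of $P_E$ on $\ker\partial$. Its degree is $-\chi(\sigma)$, which proves the first bound.

Now return to $\tau_1$ and set all the variables of $H$ equal to $1$. The primitive matrix $M(T)$ has a positive left eigenvector with eigenvalue $\lambda>1$. In~\eqref{eq:block} the block $P_V$ is a permutation matrix, so $(\lambda\cdot\Id-P_V)^{-1}$ exists and is nonnegative. Hence this eigenvector extends to a vector $\mu\geq0$ with $\mu P_E=\lambda\mu$. From $(\mu\partial)P_V=\lambda\,\mu\partial$ we get $\mu\partial=0$, which is the switch condition. The measured foliation defined by $\mu$ is multiplied by $\lambda$ under $\psi$, so it is $\F$.

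If $\tau_1$ is not suited, then some infinitesimal edge has weight zero or some leaf joins two cusps. Delete all such edges and cut along all such leaves. The result is a neighborhood of a suited track. No switch is lost, since the real weights are positive, so each deletion or cut raises the Euler characteristic by one. Thus $-\chi(\tau_1)>n-1+m$. Finally $-\chi(\tau_1)=r$, because $\tau_1$ has as many switches as infinitesimal edges.
\end{proof}

\subsection{A primitive loop whose track is not suited}
An infinitesimal polygon can have a side that the foliation does not use. This is the phenomenon of partial vertices in~\cite{BH,BBK}. We show that it occurs in the automaton for $B_4$ drawn in \cite[\S8]{LV}.

The tracks there have one infinitesimal triangle. We number its corners $1,2,3$ clockwise and carry the numbers along the foldings. From each corner a real edge, its \emph{leg}, goes to a monogon. A fourth real edge leads to the remaining monogon. In the track $\mathsf I_j$ it starts at the corner $j$. In $\mathsf R_j$ and $\mathsf L_j$ it starts at the far end of the leg $j$, on one side of the leg or on the other. The tracks $\mathsf R,\mathsf I,\mathsf L$ are called $\tau_0,\tau_1,\tau_2$ in the figure of~\cite{LV}. We use the following foldings, shown with their standardizing braids:
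\[
\mathsf R_j\xrightarrow{\sigma_1^{-1}}\mathsf R_j,\qquad
\mathsf I_j\xrightarrow{\sigma_2\sigma_3}\mathsf R_j,\qquad
\mathsf I_j\xrightarrow{\sigma_2^{-1}\sigma_1^{-1}}\mathsf L_j,\qquad
\mathsf R_j\xrightarrow{1}\mathsf I_{j+1},\qquad
\mathsf L_j\xrightarrow{1}\mathsf I_{j-1}.
\]
Only the last two fold over a side of the triangle, namely the side from the corner $j$ to the corner $j+1$, respectively $j-1$.

In $\mathsf R_1$ label the legs $1,2,3$ by $b,d,c$ and the fourth edge by $a$. Write $f/f'$ for the folding of $f$ over $f'$, and consider the loop
\[
\mathsf R_1\xrightarrow{a/b}\mathsf I_2\xrightarrow{a/d}\mathsf R_2\xrightarrow{d/a}\mathsf R_2\xrightarrow{a/d}\mathsf I_3\xrightarrow{c/a}\mathsf L_3\xrightarrow{c/a}\mathsf I_2\xrightarrow{c/d}\mathsf L_2\xrightarrow{c/d}\mathsf I_1\xrightarrow{b/c}\mathsf R_1,
\]
followed by the relabeling $(a,b,c,d)\mapsto(c,a,b,d)$. Its braid is
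\[
\beta=\sigma_2\sigma_3\,(\sigma_2^{-1}\sigma_1^{-1})^2\,\sigma_1^{-1}\,\sigma_2\sigma_3 .
\]

This braid is pseudo-Anosov. To see it, cap off the boundary of the disc. The resulting class on the four-punctured sphere acts on slopes through
\[
\sigma_1,\sigma_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},
\]
and the image of $\beta$ has trace $4$. So $\beta$ is not periodic, and no reducing curve surrounds exactly two punctures. A reducing system would then be a single curve around three punctures. This is impossible, because $\beta$ permutes the four punctures cyclically.

Taking $\vf$ on the triangle at each step, we find in the basis $(a,b,c,d)$
\[
M=\begin{pmatrix}
t^{-1}&1&t^{-1}+t^{-2}&1+t^{-1}+t^{-2}\\
t^{-1}&1&0&0\\
0&t^2&1+t&t+t^2\\
0&0&t^{-1}&1+t^{-1}
\end{pmatrix},
\]
which is primitive at $t=1$. However, the side of the triangle between the corners $3$ and $1$ is mapped to itself, and no edge is ever folded over it. Its weight $w$ satisfies $\lambda w=w$, so $w=0$. The proof of Proposition~\ref{prop:suited} gives $4>3+m$, so $m=0$ and $\Theta_F$ has breadth at most $3$. It therefore differs from
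\[
\det(u\cdot\Id-M)=(u-1)\bigl(u^3-(t+2+2t^{-1})u^2+(2+2t^{-1}+t^{-2})u-t^{-1}\bigr).
\]

\end{document}
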